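\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\Sd}{\dot{\mathbb S}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\pnf}{{\mathcal P}(\N)/[\N]^{<\aleph_0}}

\title[Absolutely Nowhere Trivial Automorphisms]{Martin's Axiom and BPFA are
Consistent with Absolutely Nowhere Trivial Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

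\begin{document}
\begin{abstract}
Martin's Axiom, with any possible value of the continuum, allows $\pnf$ to have a
free group of $2^{\cont}$ automorphisms in which every element but the identity is
nowhere trivial. Moreover, the non-triviality is witnessed below each infinite set
by $\aleph_1$ sets, and it survives all forcing that preserves $\omega_1$. The same
is consistent with the Bounded Proper Forcing Axiom.
\end{abstract}
\maketitle

\section{Introduction}
Shelah and Stepr\={a}ns proved in \cite{SS02} that, for every regular uncountable
$\kappa$, Martin's Axiom and $\cont=\kappa$ can hold together with the existence of
a nowhere trivial automorphism of $\pnf$. This is an automorphism $\Phi$ for which
there are no infinite $A\subseteq\N$ and one-to-one $\psi:A\to\N$ such that
$\Phi([a])=[\psi(a)]$ for all $a\subseteq A$. The forcing axiom cannot be
strengthened at will, because all automorphisms are trivial under PFA \cite{SS88},
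under OCA and MA \cite{Vel}, and under OCA alone \cite{DFV}.
Veli\v{c}kovi\'c \cite{Vel} added a non-trivial automorphism to a model of PFA
without adding subsets of $\omega_1$, but his model has no nowhere trivial one
\cite{SS94}. As for the number of automorphisms, there are $2^{\cont}$ in the model
of MA and $\neg$CH of Stepr\={a}ns \cite{St}, where they act transitively on the
$P_{\cont}$-points. Brian and Dow \cite{BD} have recently found $2^{\cont}$ of them
in Cohen models with large continuum, where MA fails.

The automorphism of \cite{SS02} agrees with a permutation of $\N$ on every family
of fewer than $\cont$ sets. One may ask whether MA and $\neg$CH make this
unavoidable, and how much of PFA a nowhere trivial automorphism can withstand.
Call $\Phi$ \emph{absolutely nowhere trivial} if every infinite $A\subseteq\N$ has
a family $\mathcal A$ of $\aleph_1$ subsets with the following property: in no
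forcing extension preserving $\omega_1$ is there a one-to-one partial function
$\psi$ from $\N$ to $\N$ such that $\Phi([a])=[\psi(a)]$ for all $a\in\mathcal A$.

The main result, Theorem~\ref{t:ma}, is that for each uncountable
$\kappa=\kappa^{<\kappa}$ some ccc extension satisfies MA, $\cont=\kappa$ and
\begin{itemize}
\item[$(\star)$] the automorphism group of $\pnf$ has a free subgroup of rank
$2^{\cont}$ all of whose elements, other than the identity, are absolutely nowhere
trivial.
\end{itemize}
Neither $\aleph_1$ nor $2^{\cont}$ can be improved. The last section shows, in
Theorem~\ref{t:bpfa}, that $(\star)$ is consistent with the Bounded Proper Forcing
Axiom, BPFA, relative to the consistency of BPFA alone. Given a supercompact
cardinal one can add PFA for all proper partial orders that preserve the ccc. These
consistency results appear to be new even for a single nowhere trivial automorphism.

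The plan of weaving a tower of generic objects into an iteration is taken from
\cite{SS02}. Here the permutations of that paper give way to correspondences
between finite sets of unequal sizes. These are refined by the usual
Ehrenfeucht--Fra\"{\i}ss\'e argument for finite Boolean algebras; compare the use of
finite blocks in \cite{SS15}. Each refinement weakens the correspondence, and the
chain condition is proved by a counting argument that tolerates this loss and also
works in the presence of side conditions. The side conditions of the last section
are a variant of those of Neeman \cite{Nee}, Asper\'o and Mota \cite{AM} and
Veli\v{c}kovi\'c \cite{Vel2}, all of which descend from Todor\v{c}evi\'c's chains of
models.

\section{Martin's Axiom and absolutely nowhere trivial automorphisms}
Throughout, $p\leq q$ means that $q$ is the stronger condition. An integer is
identified with the set of its predecessors, and $[l,\infty)$ is $\N\setminus l$. A
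\emph{pair} is an ordered pair of subsets of $\N$, and its coordinates are called its
left and right \emph{sides}. The set of ground model functions from $\alpha$ to $2$
is denoted by $T_\alpha$.

\begin{defin}
For $u,v\subseteq\N$ write $u\sim_k v$ if $|u|=|v|$ or both sets have at least $2^k$
elements. The \emph{cells} of a finite set $F$ of pairs are the pairs
$$\Bigl(\ \bigcap_{(a,b)\in F'}a\setminus\bigcup_{(a,b)\in F\setminus F'}a,\ \
\bigcap_{(a,b)\in F'}b\setminus\bigcup_{(a,b)\in F\setminus F'}b\ \Bigr)$$
for $F'\subseteq F$, the empty intersection being $\N$. The set $F$ is
\emph{$k$-balanced on $I$} if $u\cap I\sim_k v\cap I$ for each cell $(u,v)$. Its
\emph{trace} on $m$ is $\{(a\cap m,b\cap m):(a,b)\in F\}$. A set $\varphi$ of pairs
is \emph{coherent} if no cell of a finite subset of $\varphi$ has exactly one
infinite side.

A \emph{matching} of $I\subseteq\N$ is a set of pairs of non-empty finite subsets of
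$I$, called \emph{blocks}, such that each point of $I$ is in the left side of exactly
one block and in the right side of exactly one block. It is a \emph{$k$-matching} if
$u\sim_k v$ for every block $(u,v)$. It \emph{respects} a set $F$ of pairs if, for
every block $(u,v)$ and every $(a,b)\in F$, either $u\subseteq a$ and $v\subseteq b$,
or $u\cap a=v\cap b=\emptyset$.
\end{defin}

\begin{lemma}\label{l:basic}
Let $F$ be a finite set of pairs.
\begin{enumerate}
\item The property that $F$ is $k$-balanced on $I$ is preserved by shrinking $F$, by
decreasing $k$, and by taking disjoint unions of sets $I$. It holds if some
$k$-matching of $I$ respects $F$, and for finite $I$ the converse is true.
\item Suppose that $F$ is coherent. For all large $m$, it is $k$-balanced on
$[m,\infty)$ for every $k$. If it is $k$-balanced on $[l,\infty)$, then it is
$k$-balanced on $[l,m)$ for all large $m$.
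\item If $u\sim_{k+1}v$ are finite and $u'\subseteq u$, then there is
$v'\subseteq v$ such that $u'\sim_k v'$ and $u\setminus u'\sim_k v\setminus v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation $\sim_k$ is preserved by disjoint unions, and it relates the empty set
only to itself. This gives (1); for the converse use the non-empty intersections of
the cells with $I$ as blocks. For (2) take $m$ above all finite cells and, in the
second assertion, so large that each side of each infinite cell has at least $2^k$
points in $[l,m)$. Part (3) is clear if $|u|=|v|$. Otherwise both sets have at least
$2^{k+1}$ elements. If one part of $u$ has fewer than $2^k$ elements, give the
corresponding part of $v$ the same size. If not, give both parts of $v$ at least
$2^k$ elements.
\end{proof}

For coherent $\varphi$ let $\BB(\varphi,l,k)$ be the set of finite $F\subseteq\varphi$
that are $k$-balanced on $[l,\infty)$, ordered by inclusion. For such an $F$ let
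$L(F,l,k)$ be the least $L>l$ such that $F$ is $k$-balanced on $[l,m)$ for all
$m\geq L$.

\begin{lemma}\label{l:glue}
Suppose that $F_0,\dots,F_n\in\BB(\varphi,l,k)$ have the same trace on some
$m\geq L(F_0,l,k)$ and that their union is $k$-balanced on $[m,\infty)$. Then the
union belongs to $\BB(\varphi,l,k)$.
\end{lemma}
\begin{proof}
Some $k$-matching of $[l,m)$ respects $F_0$, and so it respects every $F_i$. Now
apply Lemma~\ref{l:basic}(1).
\end{proof}

\begin{defin}
For coherent $\varphi$ let $\QQ(\varphi)$ consist of all $q=(s^q,l^q,k^q,F^q)$ such
that $s^q$ is a $2$-matching of the integer $l^q$, $k^q\geq2$ and
$F^q\in\BB(\varphi,l^q,k^q)$. Put $q\leq r$ if $s^q\subseteq s^r$, $k^q\leq k^r$,
$F^q\subseteq F^r$, and $s^r\setminus s^q$ is a $k^q$-matching of $[l^q,l^r)$ that
respects $F^q$. Write $L(q)$ for $L(F^q,l^q,k^q)$.
\end{defin}

This is a partial order with least element $(\emptyset,0,2,\emptyset)$. By
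Lemma~\ref{l:basic}(1),
\begin{equation}\label{e:ext}
\text{if } m\geq L(q),\ k\geq k^q \text{ and } F^q\subseteq F\in\BB(\varphi,m,k),
\text{ then } q\leq(s,m,k,F)\text{ for some } s.
\end{equation}
So, by Lemma~\ref{l:basic}(2), it is dense for $l^q$ and $k^q$ to be as large as
desired and for $F^q$ to include a given finite subset of $\varphi$. The union $e$ of
the $s^q$ over a generic filter is therefore a $2$-matching of $\N$.

Given $c\subseteq\N$, refine $e$ to a matching $e^c$ as follows. Cut the left side of
each block along $c$, and cut its right side accordingly. Then cut the two resulting
right sides along $c$, and their left sides accordingly, and discard empty pairs. If
the sides of the original block have equal size, the cuts are made so as to keep
sizes equal. Otherwise they are made by two applications of Lemma~\ref{l:basic}(3),
starting from the largest $k$ for which the sides are related by $\sim_k$. Thus a
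block satisfying $\sim_{k+2}$ is replaced by blocks satisfying $\sim_k$, and a block
is unchanged if each of its sides is contained in $c$ or disjoint from $c$. Let
$$U(e^c)=\Bigl\{\Bigl(\ \bigcup_{(u,v)\in Z}u,\ \bigcup_{(u,v)\in Z}v\Bigr):
Z\subseteq e^c\Bigr\}.$$
Then $c$ is the left side of a member of $U(e^c)$ and the right side of a member of
$U(e^c)$. Moreover,
\begin{equation}\label{e:gen}
\parbox{0.84\textwidth}{if $(s,m,k+2,F)$ is in the generic filter, then the blocks
of $e^c$ lying in $[m,\infty)$ form a $k$-matching of $[m,\infty)$ that respects
$F\cup U(e^c)$.}
\end{equation}

The next definition lists the properties of finite support iterations that will be
used. They are isolated so that the argument applies in the last section as well.

\begin{defin}\label{d:fin}
A \emph{finitary iteration} of length $\eta$ consists of forcing notions
$\PP_\alpha$ for $\alpha\leq\eta$ and $\PP_\alpha$-names $\Sd_\alpha$ for forcing
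notions for $\alpha<\eta$. Each $p\in\PP_\eta$ has restrictions
$p\res\alpha\in\PP_\alpha$, a finite support $\supp(p)\subseteq\eta$ and, for
$\alpha\in\supp(p)$, a \emph{coordinate} $p(\alpha)$, which is a $\PP_\alpha$-name
for an element of $\Sd_\alpha$. The following are required.
\begin{itemize}
\item[(I1)] For $\alpha\leq\beta$, $\PP_\alpha$ is a suborder of $\PP_\beta$.
Restriction to $\alpha$ preserves order, fixes $\PP_\alpha$ and retains exactly the
coordinates below $\alpha$. Also $(p\res\beta)\res\alpha=p\res\alpha\leq p$. If
$p\in\PP_\beta$ and $r\in\PP_\alpha$ extends $p\res\alpha$, then some $q\geq p$ in
$\PP_\beta$ has $q\res\alpha=r$ and has the same support and coordinates as $p$ from
$\alpha$ on.
\item[(I2)] The conditions with $\alpha$ in their support are dense in
$\PP_{\alpha+1}$. Let $\alpha\in\supp(p)$. If $p\leq q$, then $\alpha\in\supp(q)$ and
$q\res\alpha$ forces $p(\alpha)\leq q(\alpha)$. If $p\res\alpha$ forces
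$p(\alpha)\leq\dot s$, then replacing $p(\alpha)$ by $\dot s$, or by an equivalent
name, yields an extension of $p$.
\item[(I3)] Each $\PP_\alpha$ is proper. Let $\delta\leq\eta$ have uncountable
cofinality, let $\theta$ be large and regular, and let $M\prec H(\theta)$ be
countable and contain $\delta$ and the iteration. Then each
$p_0\in M\cap\PP_\delta$ has an $(M,\PP_\delta)$-generic extension $p_1$ such that,
for every $p\geq p_1$ in $\PP_\delta$, all sufficiently large $\zeta\in M\cap\delta$
satisfy:
\begin{itemize}
\item[$(*)$] $\supp(p)\cap M\subseteq\zeta$, and whenever $d\in M\cap\PP_\delta$ and
$r\in\PP_\zeta$ extends $d\res\zeta$ and $p\res\zeta$, there is a common extension
$q\in\PP_\delta$ of $d$ and $p$ with $q\res\zeta=r$ which leaves unchanged the
coordinates of $d$ and $p$ at those $\alpha\geq\zeta$ where $\Sd_\alpha$ is forced to
be ccc.
\end{itemize}
\end{itemize}
\end{defin}

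By (I1), $\PP_\alpha$ is a complete suborder of $\PP_\beta$, and an absolute
statement about $\PP_\alpha$-names that is forced by $p$ is forced by $p\res\alpha$.
By (I2), the coordinates at $\alpha$ of the conditions in a generic filter generate
an $\Sd_\alpha$-generic filter over $V^{\PP_\alpha}$. A finite support iteration of
ccc partial orders is finitary: take $p_1=p_0$, and note that above $\zeta$ the
supports of $d$ and $p$ are disjoint.

\begin{defin}\label{d:tower}
A finitary iteration of length $\eta$ \emph{carries a tower} on $C\subseteq\eta$ if
there are $\PP_\alpha$-names $\dot c_\alpha$ for subsets of $\N$, for $\alpha\in C$,
such that the following recursive conditions hold.
\begin{enumerate}
\item For $\beta\leq\eta$ and $t\in T_\beta$, the set $\varphi_t$ is defined in
$V^{\PP_\beta}$ to be $\bigcup_{\alpha\in C\cap\beta}B_{t\res\alpha}$.
\item For $\alpha\in C$, the iterand $\Sd_\alpha$ is the finite support product of
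the $\QQ(\varphi_t)$ for $t\in T_\alpha$, and it is forced to be ccc. The generic
matchings it adds are denoted by $e_t$, and $B_t$ is $U(e_t^{c_\alpha})$ as computed
in $V^{\PP_{\alpha+1}}$.
\end{enumerate}
\end{defin}

The coherence needed for this recursion is part of the next lemma. Until
Theorem~\ref{t:ma}, fix a finitary iteration of length $\eta$ carrying a tower on
$C$.

\begin{lemma}\label{l:centred}
Let $\beta\leq\eta$ and $t\in T_\beta$. Then $\varphi_t$ is coherent. If $C\cap\beta$
has a finite or countable cofinal subset, then every $\BB(\varphi_t,l,k)$ is
$\sigma$-centred in $V^{\PP_\beta}$.
\end{lemma}
\begin{proof}
By taking increasing unions, it suffices to treat the case where $C\cap\beta$ has a
largest element $\alpha$. Then $\varphi_t=\varphi_{t\res\alpha}\cup B_{t\res\alpha}$.
Let $F\subseteq\varphi_t$ be finite. By genericity and \eqref{e:gen}, there are
arbitrarily large $m$ such that the blocks of $e_{t\res\alpha}^{c_\alpha}$ in
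$[m,\infty)$ form a $k$-matching of $[m,\infty)$ respecting $F$. So either side of a
cell of $F$ is infinite exactly when the cell contains infinitely many blocks, and
this proves coherence. To each $F\in\BB(\varphi_t,l,k)$ assign such an
$m\geq L(F,l,k)$ together with the trace of $F$ on $m$. By Lemma~\ref{l:glue}, the
sets that are assigned the same data form a centred family.
\end{proof}

For the next three lemmas fix $\delta\leq\eta$ and a finite $X\subseteq T_\delta$. A
\emph{system at $\beta\leq\delta$} is a sequence $F=(F_t)_{t\in X}$ of finite sets
$F_t\subseteq\varphi_{t\res\beta}$. Unions, inclusions and traces of systems are
taken for each $t$ separately. A system is \emph{$(m,k)$-balanced} if each $F_t$ is
$k$-balanced on $[m,\infty)$. For $\alpha\in C\cap\delta$, a system $E$ at $\alpha+1$
is \emph{$\alpha$-new} if $E_t\subseteq B_{t\res\alpha}$ for all $t\in X$. If
$\alpha\in C\cap\supp(q)$, let $q(\alpha,t)$ name the component of $q(\alpha)$ with
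index $t\res\alpha$, and let $\dot F^q_\alpha$ name the system
$(F^{q(\alpha,t)})_{t\in X}$. Say that $q$ is \emph{$m$-bounded at $\alpha$} if
$q\res\alpha$ forces that $k^{q(\alpha,t)}\leq m$ and $L(q(\alpha,t))\leq m$ for all
$t\in X$.

\begin{lemma}\label{l:prepare}
Let $\beta\leq\delta$, let $p\in\PP_\beta$ and let $\dot F$ be a $\PP_\beta$-name for
a system at $\beta$. There are $q\geq p$ in $\PP_\beta$, an integer $m$ and, for
$\alpha\in\Gamma=C\cap\supp(q)$, $\PP_{\alpha+1}$-names $\dot E_\alpha$ for
$\alpha$-new systems such that
\begin{itemize}
\item $q$ forces $\dot F\subseteq\bigcup_{\alpha\in\Gamma}\dot E_\alpha$;
\item if $\alpha\in\Gamma$, then $q$ is $m$-bounded at $\alpha$ and $q\res\alpha$
forces $\dot F^q_\alpha\subseteq\bigcup_{\gamma\in\Gamma\cap\alpha}\dot E_\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
The proof is by induction on $\beta$. A system at $0$ is empty. Suppose that $\beta$
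is a limit, or the successor of an ordinal outside $C$. After extending $p$, there
are $\gamma<\beta$ and a $\PP_\gamma$-name $\dot F'$ for a system at $\gamma$ such
that $p$ forces $\dot F=\dot F'$ and $C\cap\supp(p)\subseteq\gamma$. Apply the
induction hypothesis to $p\res\gamma$ and $\dot F'$, and then use (I1).

Now let $\beta=\alpha+1$ with $\alpha\in C$. Extend $p$ so that $\alpha\in\supp(p)$
and $p$ forces $\dot F=\dot F'\cup\dot E_\alpha$, where $\dot F'$ is a
$\PP_\alpha$-name for a system at $\alpha$ and $\dot E_\alpha$ names an $\alpha$-new
system. By (I1), extend $p$ below $\alpha$ so that it is $m'$-bounded at $\alpha$ for
some $m'$. Apply the induction hypothesis to $p\res\alpha$ and
$\dot F'\cup\dot F^p_\alpha$, increase the resulting $m$ to at least $m'$, and use
(I1) again.
\end{proof}

\begin{lemma}\label{l:climb}
Let $\zeta<\delta$ be such that the $t\res\zeta$, for $t\in X$, are distinct. Let
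$q\in\PP_\delta$ and $\Gamma\subseteq (C\cap\supp(q))\setminus\zeta$. Let $\dot W$ be
a $\PP_\zeta$-name for a system at $\zeta$ and, for $\alpha\in\Gamma$, let
$\dot E_\alpha$ be a $\PP_{\alpha+1}$-name for an $\alpha$-new system. Suppose that
\begin{itemize}
\item if $\alpha\in\Gamma$, then $q$ is $m$-bounded at $\alpha$ and $q\res\alpha$
forces
$\dot F^q_\alpha\subseteq\dot W\cup\bigcup_{\gamma\in\Gamma\cap\alpha}\dot E_\gamma$;
\item $q$ forces that $\dot W$ is $(m,m+2|\Gamma|)$-balanced.
\end{itemize}
Then some extension of $q$ forces that
$\dot W\cup\bigcup_{\alpha\in\Gamma}\dot E_\alpha$ is $(m,m)$-balanced.
\end{lemma}
\begin{proof}
List $\Gamma$ as $\alpha_0<\dots<\alpha_{n-1}$. For $j\leq n$ put $k_j=m+2(n-j)$ and
$\dot W_j=\dot W\cup\bigcup_{i<j}\dot E_{\alpha_i}$. It suffices to find
$q=q_0\leq\dots\leq q_n$ such that $q_j$ differs from $q$ only at
$\alpha_0,\dots,\alpha_{j-1}$ and forces $\dot W_j$ to be $(m,k_j)$-balanced.

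Given $q_j$ with $j<n$, the balance of $\dot W_j$ is already forced by
$q_j\res\alpha_j$. By \eqref{e:ext}, this restriction forces that each
$q(\alpha_j,t)$ has an extension of the form $(s,m,k_j,(\dot W_j)_t)$. Different
members of $X$ correspond to different factors of $\Sd_{\alpha_j}$, so by (I2) all
these extensions can be made at once. Let $q_{j+1}$ be the result. By \eqref{e:gen}
it forces $\dot W_j\cup\dot E_{\alpha_j}$ to be $(m,k_j-2)$-balanced.
\end{proof}

\begin{lemma}\label{l:ccc}
Suppose that $\delta$ has uncountable cofinality and $C\cap\delta$ is cofinal in
$\delta$. Then $\prod_{t\in X}\BB(\varphi_t,l,k)$ is ccc in $V^{\PP_\delta}$ for all
$l$ and $k$.
\end{lemma}
\begin{proof}
Suppose that $\dot F^i$, for $i<\omega_1$, are names for members of the product which
$p_0$ forces to be pairwise incompatible. Fix a large regular $\theta$, and let
$\mathcal K$ be the set of countable $K\prec H(\theta)$ containing the iteration,
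$C$, $\delta$, $X$ and $p_0$.

Given $K\in\mathcal K$, put $i(K)=K\cap\omega_1$. Take $p_1\geq p_0$ as in (I3) for
$K$, and extend it to decide the integers $L(\dot F^{i(K)}_t,l,k)$ for $t\in X$. Then
apply Lemma~\ref{l:prepare} to $\dot F^{i(K)}$, obtaining $p_K$, $m_K$, $\Gamma_K$
and names $\dot E^K_\alpha$. Increase $m_K$ so that it exceeds the integers just
decided, as well as $k$ and $|\Gamma_K|$. Choose $\zeta_K\in K\cap\delta$ which is the
successor of a member of $C$, separates the members of $X$, and satisfies $(*)$ for
$K$ and $p_K$. Let $\dot W_K$ be the $\PP_{\zeta_K}$-name for
$\bigcup_{\alpha\in\Gamma_K\cap\zeta_K}\dot E^K_\alpha$.

Let $\chi$ be regular and much larger than $\theta$. Let $M^+\prec H(\chi)$ be
countable and contain $\theta$, the parameters above, and the function recording these
choices. Then $M=M^+\cap H(\theta)$ belongs to $\mathcal K$. Put $\zeta=\zeta_M$ and
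let $G$ be $\PP_\zeta$-generic with $p_M\res\zeta\in G$. This condition is
$(M,\PP_\zeta)$-generic, and $M$ and $M^+$ contain the same subsets of $\PP_\zeta$.
Hence $M^+[G]\cap V=M^+$.

Work in $V[G]$. By Lemma~\ref{l:basic}(2), there is $m\geq m_M$ such that $W_M$ is
$(m,k')$-balanced for \emph{every} $k'$. Let $n$ be the number of possible traces of
systems on $m$, and put
$$k^*=m+2(n+1)m.$$
By Lemma~\ref{l:centred}, the $(m,k^*)$-balanced systems at $\zeta$ can be divided
into countably many centred families, and such a division can be found in $M^+[G]$.
Let $Z$ be the family containing $W_M$, and define
$$\mathcal T=\{K\in\mathcal K:\zeta_K=\zeta,\ m_K\leq m,\ p_K\res\zeta\in G
\text{ and }W_K\in Z\}.$$
Then $M\in\mathcal T\in M^+[G]$. Every element of $H(\theta)^V$ belongs to a member of
$\mathcal T$, since otherwise a counterexample could be found in
$M^+[G]\cap H(\theta)^V=M$.

Choose $K_0\in\mathcal T$ and put $d_0=p_{K_0}$. Given $K_j$ and $d_j$ with
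$d_j\res\zeta\in G$, choose $K_{j+1}\in\mathcal T$ containing both. Some member of $G$
extends $d_j\res\zeta$ and $p_{K_{j+1}}\res\zeta$, so $(*)$ provides a common
extension $d_{j+1}$ of $d_j$ and $p_{K_{j+1}}$ with $d_{j+1}\res\zeta\in G$. The
iterands at members of $C$ are ccc. Consequently $d_n(\alpha)=p_{K_j}(\alpha)$
whenever $j\leq n$ and $\alpha\in\Gamma_{K_j}\setminus\zeta$.

These finitely many objects lie in $V$. Put $\dot W=\bigcup_{j\leq n}\dot W_{K_j}$ and
$\Gamma=\bigcup_{j\leq n}\Gamma_{K_j}\setminus\zeta$, so that
$m+2|\Gamma|\leq k^*$. Since $Z$ is centred, some $r\in G$ extending $d_n\res\zeta$
forces $\dot W$ to be $(m,k^*)$-balanced. Back in $V$, combine $r$ with $d_n$ by (I1)
and apply Lemma~\ref{l:climb}. The result is an extension of $p_0$ forcing that
$\bigcup_{j\leq n}\dot F^{i(K_j)}$ is $(m,m)$-balanced. The $n+1$ ordinals $i(K_j)$
are distinct, and two of the corresponding systems must have the same trace on $m$.
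By Lemma~\ref{l:glue} these two are compatible, which is a contradiction.
\end{proof}

\begin{corol}\label{c:ccc}
Let $\beta\leq\eta$ and suppose that $C\cap\beta$ is empty, has a largest element, or
is cofinal in $\beta$. In $V^{\PP_\beta}$, every finite support product of partial
orders $\QQ(\varphi_t)$ with $t\in T_\beta$, repetitions allowed, is ccc.
\end{corol}
\begin{proof}
It suffices to consider a finite product $\prod_{j<n}\QQ(\varphi_{t_j})$. Let
$(q^i_j)_{j<n}$, for $i<\omega_1$, be conditions in it. Put $X=\{t_j:j<n\}$ and
$F^i_t=\bigcup\{F^{q^i_j}:t_j=t\}$. After thinning out, the first three entries of
$q^i_j$ do not depend on $i$. Let $k$ bound the third entries. After further thinning
there is $m$, above all $L(q^i_j)$, such that each $F^i_t$ is $k$-balanced on
$[m,\infty)$ and the trace of $F^{q^i_j}$ on $m$ does not depend on $i$. By
Lemma~\ref{l:centred} or Lemma~\ref{l:ccc}, there are $i\neq i'$ such that $F^i$ and
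$F^{i'}$ are compatible in $\prod_{t\in X}\BB(\varphi_t,m,k)$. By Lemma~\ref{l:glue},
taking the union of the last entries gives a common extension of $q^i_j$ and
$q^{i'}_j$ for each $j$.
\end{proof}

\begin{lemma}\label{l:words}
Suppose that $\eta$ is a limit ordinal, $C$ is cofinal in $\eta$, and every subset of
$\N$ in $V^{\PP_\eta}$ is $c_\alpha$ for some $\alpha\in C$. Then each $\varphi_x$,
for $x\in T_\eta$, induces an automorphism $\Phi_x$ of $\pnf$. Every non-empty reduced
word in the $\Phi_x$ defines an absolutely nowhere trivial automorphism.
\end{lemma}
\begin{proof}
Every subset of $\N$ occurs as a left side and as a right side in $\varphi_x$. If
$(a,b)$ and $(a',b')$ belong to $\varphi_x$, then by coherence $a\setminus a'$ is
finite exactly when $b\setminus b'$ is. So setting $\Phi_x([a])=[b]$ for
$(a,b)\in\varphi_x$ defines an automorphism.

Let $\Psi=\Phi_{x_n}^{\epsilon_n}\circ\dots\circ\Phi_{x_1}^{\epsilon_1}$, where
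$n\geq1$, $\epsilon_i=\pm1$, and $\epsilon_i=\epsilon_{i+1}$ whenever $x_i=x_{i+1}$.
Let $A\subseteq\N$ be infinite. Choose $\alpha\in C$ such that $A\in V^{\PP_\alpha}$
and distinct $x_i$ have distinct restrictions $t_i=x_i\res\alpha$. Write
$(u,v)^1=(u,v)$ and $(u,v)^{-1}=(v,u)$. Call $(u_0,\dots,u_n)$ a \emph{chain} if
$u_0\subseteq A$, $|u_0|<|u_n|$, and $(u_{i-1},u_i)^{\epsilon_i}$ is a block of
$e_{t_i}^{c_\alpha}$ for $1\leq i\leq n$.

There are chains lying above any given integer. To see this, work in
$V^{\PP_\alpha}$ and take a condition of $\Sd_\alpha$, with component $q_i$ at $t_i$.
Put $Z_0=A$. Given an infinite $Z_{i-1}$, choose a cell $(u,v)^{\epsilon_i}$ of
$F^{q_i}$ such that $u\cap Z_{i-1}$ is infinite, and put $A_{i-1}=u\cap Z_{i-1}$ and
$Z_i=v$. The set $Z_i$ is infinite by coherence. Finally put $A_n=Z_n$. Choose
pairwise disjoint finite sets $u_i\subseteq A_i$ lying above the given integer and all
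$l^{q_j}$. Take each of them to be contained in or disjoint from $c_\alpha$ and to
have size at least $2^{k^{q_j}}$ for all $j$, and arrange that $|u_0|<|u_n|$.

The pair $(u_{i-1},u_i)^{\epsilon_i}$ is to be added as a block to the component at
$t_i$. A set $u_i$ is used twice in the same component only if $x_i=x_{i+1}$. In that
case $\epsilon_i=\epsilon_{i+1}$, so it is used once on each side. Each of these
blocks lies in an infinite cell. Hence, for large $m$, the blocks intended for $q_i$,
together with the non-empty remainders of the cells of $F^{q_i}$ on $[l^{q_i},m)$,
form a $k^{q_i}$-matching of $[l^{q_i},m)$ respecting $F^{q_i}$. This yields an
extension of the given condition. The chosen blocks are not changed by refining along
$c_\alpha$, so this extension forces $(u_0,\dots,u_n)$ to be a chain.

In $V^{\PP_{\alpha+1}}$ choose chains $(u^\sigma_0,\dots,u^\sigma_n)$, for
$\sigma\in2^{<\omega}$, lying in pairwise disjoint intervals. Fix a ground model set
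$Y\subseteq2^\omega$ of size $\aleph_1$, and for $y\in Y$ put
$a^y_i=\bigcup_{j\in\N}u_i^{y\res j}$. Then
$(a^y_{i-1},a^y_i)^{\epsilon_i}\in B_{t_i}$, and therefore $\Psi([a^y_0])=[a^y_n]$.

The family $\{a^y_0:y\in Y\}$ is as required. For suppose that, in an extension where
$Y$ remains uncountable, $\psi$ is a one-to-one partial function with
$[\psi(a^y_0)]=[a^y_n]$ for all $y\in Y$. There is $m$ such that
$a^y_n\setminus m\subseteq\psi(a^y_0)$ for uncountably many $y$. Among these choose
$y\neq z$ with $y\res m=z\res m$. Then
$(a^y_n\cap a^z_n)\setminus m\subseteq\psi(a^y_0\cap a^z_0)$, and so
$$m\ \geq\ |a^y_n\cap a^z_n|-|a^y_0\cap a^z_0|\ =
\sum_{\sigma\subseteq y\cap z}\bigl(|u^\sigma_n|-|u^\sigma_0|\bigr)\ \geq\ m+1,$$
which is impossible.
\end{proof}

\begin{theor}\label{t:ma}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. There is a ccc
extension in which Martin's Axiom holds, $\cont=\kappa$, and the automorphism group of
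$\pnf$ has a free subgroup of rank $2^{\cont}$ all of whose elements, other than the
identity, are absolutely nowhere trivial.
\end{theor}
\begin{proof}
Let $C$ be the set of limit ordinals below $\kappa$. Build a finite support iteration
of length $\kappa$ of ccc partial orders which carries a tower on $C$. At
$\alpha\in C$ the prescribed iterand is ccc by Corollary~\ref{c:ccc}, applied to the
iteration built so far. At the other stages use ccc partial orders of size less than
$\kappa$. Since $|T_\alpha|\leq\kappa$ for $\alpha<\kappa$, induction shows that each
$\PP_\alpha$ has a dense subset of size at most $\kappa$ and forces
$\cont\leq\kappa$. So the usual bookkeeping ensures that MA and $\cont=\kappa$ hold at
the end, and that every subset of $\N$ is some $c_\alpha$. Cardinals and the value of
$2^\kappa$ are preserved, whence $|T_\kappa|=2^{\cont}$ in the extension. By
Lemma~\ref{l:words}, the $\Phi_x$ for $x\in T_\kappa$ freely generate the desired
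group.
\end{proof}

Countable families can never witness non-triviality. Indeed, let
$\Phi([a_i])=[b_i]$ for $i\in\N$, so that $\{(a_i,b_i):i\in\N\}$ is coherent. Build a
permutation $f$ as follows. At step $n$ take the least integer not yet in the domain,
if $n$ is even, or in the range, if $n$ is odd. Let $j\leq n$ be largest such that its
cell for $\{(a_i,b_i):i<j\}$ is infinite, and pair it with an unused integer from the
other side of that cell. Then $[f(a_i)]=[b_i]$ for all $i$.

\section{Keeping the automorphisms with proper forcing}
The stages outside $C$ played no part in the chain condition argument beyond
Definition~\ref{d:fin}. What is needed for BPFA is therefore a finitary way of
iterating arbitrary proper partial orders. That proper forcing can be iterated with
finite supports and side conditions is due to Neeman \cite{Nee}. The version below is
arranged so that $(*)$ can be checked, and it is presented in full.

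Call an ordinal \emph{low} if it is a successor or has cofinality $\omega$. The
\emph{closure} of a set of ordinals consists of its elements and its limit points. For
a function $N$ on ordinals, $N[\alpha]$ denotes $N\res(\alpha+1)$.

\begin{defin}\label{d:thread}
An \emph{iteration with threads} is determined by a sequence of $\PP_\alpha$-names
$\Sd_\alpha$ for proper partial orders, through the following recursion on $\beta$.
Let $H_\beta=H(\lambda_\beta)$, where $\lambda_\beta$ is the least regular cardinal
above $\aleph_1$, $\beta$ and all earlier $\lambda_\alpha$ and, if $\beta=\alpha+1$,
above $2^{2^\mu}$, where $\mu$ is the size of the transitive closure of
$\{\PP_\alpha,\Sd_\alpha,\omega\}$.

A \emph{thread} is a function $N$ on a non-empty countable set of low ordinals such
that
\begin{itemize}
\item each $N(\alpha)$ is a countable elementary submodel of $H_\alpha$;
\item $N(\alpha)\cap\omega_1$, the \emph{height} of $N$, does not depend on $\alpha$;
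\item $\PP_\alpha,\Sd_\alpha\in N(\alpha+1)$ whenever $\alpha+1\in\dom(N)$.
\end{itemize}
Threads $N$ and $N'$ are \emph{compatible} if, for every $\alpha$ in the closure of
$\dom(N)\cap\dom(N')$, one of the following holds: $N[\alpha]=N'[\alpha]$; or
$\alpha\in\dom(N')$ and $N[\alpha]\in N'(\alpha)$; or $\alpha\in\dom(N)$ and
$N'[\alpha]\in N(\alpha)$.

A condition $p\in\PP_\beta$ consists of a finite set $\supp(p)\subseteq\beta$,
$\PP_\alpha$-names $p(\alpha)\in H_{\alpha+1}$ for elements of $\Sd_\alpha$ for
$\alpha\in\supp(p)$, and a set $\Delta_p$ of threads. Write
$\Delta_p(\alpha)=\{N(\alpha):N\in\Delta_p,\ \alpha\in\dom(N)\}$. The restriction
$p\res\alpha$ retains the coordinates below $\alpha$ and the threads with domain
contained in $\alpha+1$. It is required that
\begin{enumerate}
\item $\Delta_p$ is the set of all non-empty $N[\alpha]$, where $N$ ranges over a
finite set of pairwise compatible \emph{generating} threads with domains contained in
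$\beta+1$;
\item if $\alpha\in\supp(p)$ and $K\in\Delta_p(\alpha+1)$, then $p\res\alpha$ forces
$p(\alpha)$ to be $(K[\dot G_\alpha],\Sd_\alpha)$-generic.
\end{enumerate}
Put $p\leq q$ if $\Delta_p\subseteq\Delta_q$, $\supp(p)\subseteq\supp(q)$, and
$q\res\alpha$ forces $p(\alpha)\leq q(\alpha)$ for all $\alpha\in\supp(p)$.
\end{defin}

The heights of two compatible threads determine which of the three alternatives
holds, and each $\Delta_p(\alpha)$ is a finite $\in$-chain. Compatibility is preserved
when a thread $N$ is replaced by some $N[\alpha]$. A thread with domain contained in
$\alpha+1$ is compatible with $N$ as soon as $N[\alpha]$ is empty or compatible with
it. If $\delta$ has uncountable cofinality, then
$\PP_\delta=\bigcup_{\alpha<\delta}\PP_\alpha$. Finally, by applying the properness of
$\Sd_\alpha$ to one model at a time, each time inside the next model,
\begin{equation}\label{e:chain}
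\parbox{0.84\textwidth}{if $K_0\in\dots\in K_n$ are values of threads at $\alpha+1$ and
$\dot s\in K_0$ names an element of $\Sd_\alpha$, then some name in $H_{\alpha+1}$ is
forced to extend $\dot s$ and to be generic for all the $K_i[\dot G_\alpha]$.}
\end{equation}
If $\Sd_\alpha$ is forced to be ccc, then $\dot s$ itself will do.

\begin{lemma}\label{l:12}
An iteration with threads satisfies {\rm(I1)} and {\rm(I2)}.
\end{lemma}
\begin{proof}
Suppose that $r\in\PP_\alpha$ extends $p\res\alpha$. Let $q$ have the coordinates of
$r$ below $\alpha$ and those of $p$ from $\alpha$ on, and let
$\Delta_q=\Delta_r\cup\Delta_p$. These threads are pairwise compatible because, for
$N\in\Delta_p$, the function $N[\alpha]$ is empty or belongs to $\Delta_r$. Moreover,
$\Delta_q(\gamma+1)$ is $\Delta_r(\gamma+1)$ for $\gamma<\alpha$ and is
$\Delta_p(\gamma+1)$ for $\gamma\geq\alpha$. By induction on its restrictions, $q$ is
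a condition as required in (I1). The density assertion of (I2) follows from
\eqref{e:chain}, and its last assertion holds because extensions of generic conditions
are generic. The rest is contained in Definition~\ref{d:thread}.
\end{proof}

In the next three lemmas, $M$ is a countable elementary submodel of a large
$H(\theta)$ containing the iteration and an ordinal $\beta>0$ not exceeding its length.
Let $N_M$ be the thread defined on the low ordinals of $M\cap(\beta+1)$ by
$N_M(\alpha)=M\cap H_\alpha$. All threads considered have domain contained in
$\beta+1$.

\begin{lemma}\label{l:trace}
Every $p_0\in M\cap\PP_\beta$ has an extension $p_1$ with $N_M\in\Delta_{p_1}$. For
every $p\in\PP_\beta$ with $N_M\in\Delta_p$ there is $d_0\leq p$ in $M\cap\PP_\beta$
such that
\begin{enumerate}
\item a thread in $M$ that is compatible with all members of $\Delta_{d_0}$ is
compatible with all members of $\Delta_p$;
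\item if $\alpha\in M\cap\beta$, then each member of
$\Delta_p(\alpha+1)\setminus\Delta_{d_0}(\alpha+1)$ includes $M\cap H_{\alpha+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N'\in M$ is a thread, then the closure of its domain is a countable set of low
ordinals belonging to $M$. For each $\alpha$ in this closure, therefore,
$\alpha\in\dom(N_M)$ and $N'[\alpha]\in N_M(\alpha)$. So $p_1$ is obtained by adding
$N_M$ to the generating threads of $p_0$ and strengthening the coordinates by
\eqref{e:chain}.

Now let $p$ be given. Consider those generating threads $N$ of $p$ which have smaller
height than $N_M$ and whose domains meet $\dom(N_M)$. For such an $N$ let $\rho$ be the
supremum of $\dom(N)\cap\dom(N_M)$. Then $N[\rho]\in N_M(\rho)\subseteq M$. Let $d_0$
have empty support and be generated by these threads $N[\rho]$. Clause (2) follows,
since the members of $\Delta_p(\alpha+1)$ that precede $M\cap H_{\alpha+1}$ in the
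$\in$-chain belong to $\Delta_{d_0}(\alpha+1)$.

For (1), let $N'\in M$ be compatible with the members of $\Delta_{d_0}$, let $N$ be a
generating thread of $p$, and let $\alpha$ be in the closure of
$\dom(N')\cap\dom(N)$. Then $\alpha$ is also in the closure of
$\dom(N_M)\cap\dom(N)$. If the height of $N$ is at least that of $N_M$, then
$\alpha\in\dom(N)$ and $N'[\alpha]\in N_M(\alpha)\subseteq N(\alpha)$. Otherwise
$N[\alpha]\in\Delta_{d_0}$, and the requirement at $\alpha$ holds because $N'$ is
compatible with $N[\alpha]$.
\end{proof}

\begin{lemma}\label{l:amal}
Let $p$ and $d_0$ be as in Lemma~\ref{l:trace} and let $d\in M\cap\PP_\beta$. Let
$\zeta\in M\cap\beta$, and let $r\in\PP_\zeta$ extend $p\res\zeta$ and $d\res\zeta$.
In each of the following cases, $p$ and $d$ have a common extension $q\in\PP_\beta$
with $q\res\zeta=r$.
\begin{enumerate}
\item $\supp(p)\cap M\subseteq\zeta$, and either $d_0\leq d$ or $d_0\in\PP_\zeta$.
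\item $\beta=\zeta+1$, $d_0\leq d$, $\zeta\in\supp(p)\cap\supp(d)$, and $r$ forces
$p(\zeta)$ and $d(\zeta)$ to be compatible.
\end{enumerate}
In the first case $q$ can be chosen to leave unchanged the coordinates of $p$ and $d$
at those $\alpha\geq\zeta$ where $\Sd_\alpha$ is forced to be ccc.
\end{lemma}
\begin{proof}
Put $\Delta_q=\Delta_r\cup\Delta_p\cup\Delta_d$, and give $q$ the coordinates of $r$
below $\zeta$. As in Lemma~\ref{l:12}, the threads of $r$ are compatible with those of
$p$ and $d$. In every case $\Delta_{d_0}\subseteq\Delta_d\cup\Delta_r$, so by
Lemma~\ref{l:trace}(1) the threads of $d$ are compatible with those of $p$. No thread
of $r$ is defined at $\alpha+1$ for $\alpha\geq\zeta$. In case (2) it only remains to
let $q(\zeta)$ be a name forced by $r$ to extend both $p(\zeta)$ and $d(\zeta)$.

Consider case (1). If $\alpha\in\supp(p)\setminus\zeta$, then $\alpha\notin M$. So
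$\alpha\notin\supp(d)$ and $\Delta_d(\alpha+1)=\emptyset$, and one may put
$q(\alpha)=p(\alpha)$. If $\alpha\in\supp(d)\setminus\zeta$, then
$d(\alpha)\in M\cap H_{\alpha+1}$. By Lemma~\ref{l:trace}(2), this name belongs to
every model in $\Delta_q(\alpha+1)\setminus\Delta_d(\alpha+1)$. Obtain $q(\alpha)$ by
applying \eqref{e:chain} to these models, taking $q(\alpha)=d(\alpha)$ if
$\Sd_\alpha$ is forced to be ccc. By induction on $\gamma\leq\beta$, each $q\res\gamma$
is a condition extending $p\res\gamma$ and $d\res\gamma$.
\end{proof}

\begin{lemma}\label{l:proper}
If $p\in\PP_\beta$ and $N_M\in\Delta_p$, then $p$ is $(M,\PP_\beta)$-generic.
Consequently every iteration with threads is finitary.
\end{lemma}
\begin{proof}
Use induction on $\beta$, noting that $\PP_0$ is trivial. Let $D\in M$ be dense and
open. It may be assumed that $p\in D$ and, if $\beta=\zeta+1$, that
$\zeta\in\supp(p)$. Take $d_0$ from Lemma~\ref{l:trace}.

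If $\beta$ is a limit, choose $\zeta\in M\cap\beta$ above $\supp(p)\cap M$, and let
$G$ be $\PP_\zeta$-generic with $p\res\zeta\in G$. The condition $p$ shows that there
is $d\in D$ with $d_0\leq d$ and $d\res\zeta\in G$. By elementarity and the induction
hypothesis, there is such a $d$ in $M[G]\cap V=M$. It is compatible with $p$ by
Lemma~\ref{l:amal}(1).

If $\beta=\zeta+1$, let $G$ be generic for $\PP_\zeta*\Sd_\zeta$ and contain
$(p\res\zeta,p(\zeta))$. By the induction hypothesis and
Definition~\ref{d:thread}(2), again $M[G]\cap V=M$. Hence there is $d\in D\cap M$ such
that $d_0\leq d$, $\zeta\in\supp(d)$ and $(d\res\zeta,d(\zeta))\in G$. It is compatible
with $p$ by Lemma~\ref{l:amal}(2).

Properness now follows from Lemma~\ref{l:trace}. If $\beta$ has uncountable cofinality,
then $d_0\in\PP_\zeta$ for all large $\zeta\in M\cap\beta$, so Lemma~\ref{l:amal}(1)
gives $(*)$. This proves (I3).
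\end{proof}

\begin{lemma}\label{l:keep}
Let $\dot\QQ$ be a $\PP_\alpha$-name for a partial order which $\PP_\alpha*\Sd_\alpha$
forces to be ccc. Then $\PP_{\alpha+1}$ also forces it to be ccc.
\end{lemma}
\begin{proof}
Let $\dot A$ be a $\PP_{\alpha+1}$-name for an antichain of $\dot\QQ$. Take $M$ as
above, with $\beta=\alpha+1$, containing both names. By Lemma~\ref{l:trace} it suffices
to show that every $p$ with $N_M\in\Delta_p$ forces $\dot A\subseteq M[\dot G_\alpha]$.
If not, then there are such a $p$, with $\alpha\in\supp(p)$, and a $\PP_\alpha$-name
$\dot q$ such that $p$ forces $\dot q\in\dot A\setminus M[\dot G_\alpha]$. Take $d_0$
from Lemma~\ref{l:trace}. Let $G$ be generic for $\PP_\alpha*\Sd_\alpha*\dot\QQ$ and
contain $(p\res\alpha,p(\alpha),\dot q)$. As the last factor is ccc, $M[G]\cap V=M$. So
$M$ contains some $d\geq d_0$ and a $\PP_\alpha$-name $\dot q'$ such that
$(d\res\alpha,d(\alpha),\dot q')\in G$ and $d$ forces $\dot q'\in\dot A$. By
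Lemma~\ref{l:amal}(2), some common extension of $p$ and $d$ forces $\dot q$ and
$\dot q'$ to be compatible. It also forces them to be distinct members of $\dot A$,
which is a contradiction.
\end{proof}

\begin{lemma}\label{l:kcc}
If $\kappa$ is inaccessible and $\Sd_\alpha\in V_\kappa$ for all $\alpha<\kappa$, then
$\PP_\kappa\subseteq V_\kappa$ and $\PP_\kappa$ has the $\kappa$-chain condition.
\end{lemma}
\begin{proof}
By induction, $\PP_\alpha\in V_\kappa$ for $\alpha<\kappa$. Let $p_\xi$, for
$\xi<\kappa$, be conditions. If $\xi$ has uncountable cofinality, then
$p_\xi\res\xi\in\PP_\rho$ for some $\rho<\xi$. By Fodor's lemma, $p_\xi\res\xi$ is
constant on a stationary set. Choose $\xi<\xi'$ in this set with
$p_\xi\in\PP_{\xi'}$. Then $p_\xi$ extends $p_{\xi'}\res\xi'$, so by (I1) it is
compatible with $p_{\xi'}$.
\end{proof}

An inaccessible cardinal $\kappa$ is \emph{reflecting} if $V_\kappa\prec_{\Sigma_2}V$.
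Goldstern and Shelah \cite{GS} showed that BPFA is equiconsistent with the existence of
such a cardinal, and the reflection argument below is adapted from theirs. By a theorem
of Bagaria \cite{Bag}, BPFA holds if and only if every $\Sigma_1$ statement with
parameters in $H(\aleph_2)$ that can be forced by a proper partial order is true. Say
that $\RR$ \emph{preserves the ccc} if it forces every ccc partial order of the ground
model to remain ccc.

\begin{theor}\label{t:bpfa}
If $\kappa$ is reflecting, then some proper partial order forces {\rm BPFA},
$\cont=\kappa=\aleph_2$ and $(\star)$. If $\kappa$ is supercompact, it can be arranged
in addition that, for every proper $\RR$ which preserves the ccc, any $\aleph_1$ dense
subsets of $\RR$ are met by a filter.
\end{theor}
\begin{proof}
Let $\{z_i\}_{i<\kappa}$ list $V_\kappa$, with each element appearing $\kappa$ times. If
$\kappa$ is supercompact, then it is reflecting and there is a Laver function
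$f:\kappa\to V_\kappa$ \cite{Lav}. This means that for all $z$ and $\lambda$ there is an
elementary $j:V\to V'$ with critical point $\kappa$ such that $j(f)(\kappa)=z$ and $V'$
is closed under $\lambda$-sequences. Otherwise let $f$ be constantly $\emptyset$.

An iteration with threads is built in segments $[\eta_i,\eta_{i+1})$, where
$\{\eta_i\}_{i<\kappa}$ is continuous and increasing and $\eta_0=0$. It will carry a
tower on $C=\{\eta_i+1:i<\kappa\}$. Suppose that it has been built up to $\eta=\eta_i$.
\begin{enumerate}
\item Let $\Sd_\eta=f(\eta)$ if this is a $\PP_\eta$-name for a proper partial order
which preserves the ccc. Otherwise let $\Sd_\eta$ be trivial.
\item Let $\Sd_{\eta+1}$ be the product prescribed by Definition~\ref{d:tower}. Since
$\eta\notin C$, this product belongs to $V^{\PP_\eta}$, where it is ccc by
Corollary~\ref{c:ccc}. It is still ccc in $V^{\PP_{\eta+1}}$ by Lemma~\ref{l:keep}. Let
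$\dot c_{\eta+1}$ be $z_i$ if this is a $\PP_\eta$-name for a subset of $\N$, and let it
name $\emptyset$ otherwise.
\item Suppose that $z_i=(p,\dot a,\sigma)$, where $p\in\PP_\eta$, $\dot a$ is a
$\PP_\eta$-name and $\sigma$ is a $\Sigma_1$ formula. Suppose also that $V_\kappa$
contains an iteration with threads which continues the one built so far and in which
some extension of $p$ forces $\sigma(\dot a)$. Then adopt such an iteration and let
$\eta_{i+1}$ be its length. Otherwise let $\eta_{i+1}=\eta+2$.
\end{enumerate}
The stages added in (3) lie outside $C$, so the tower places no restriction on their
iterands. By Lemmas~\ref{l:proper} and~\ref{l:kcc}, $\PP_\kappa$ is proper, has size
$\kappa$ and has the $\kappa$-chain condition.

Let $\dot a\in V_\kappa$ be a name and let $\sigma$ be $\Sigma_1$. Suppose that
$\dot\RR$ names a proper partial order and that $p\in\PP_\kappa$ forces that $\dot\RR$
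forces $\sigma(\dot a)$. Choose $i$ with $z_i=(p,\dot a,\sigma)$ so large that
$p\in\PP_{\eta_i}$ and $\dot a$ is a $\PP_{\eta_i}$-name. Setting
$\Sd_\kappa=\dot\RR$ gives an iteration with threads of length $\kappa+1$ which
continues the first $\eta_i+2$ stages and in which $p$ forces $\sigma(\dot a)$. That
some continuation has this property is a $\Sigma_2$ statement with parameters in
$V_\kappa$, since a given continuation can be verified in any sufficiently large
$H(\theta)$. Hence there is one in $V_\kappa$. By (3) and upward absoluteness, some
extension of $p$ forces $\sigma(\dot a)$ in $\PP_\kappa$. The same argument applies to
every extension of $p$, so $p$ itself forces $\sigma(\dot a)$.

Applied to the statements that $\omega_1$ maps onto $\alpha$, for $0<\alpha<\kappa$, this
shows that $\kappa$ becomes $\aleph_2$. Every element of $H(\aleph_2)$ then has a name in
$V_\kappa$, and so BPFA holds. This gives $\cont\geq\aleph_2$, and counting names shows
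that $\cont=\kappa$ and $|T_\kappa|=2^{\cont}$. Every subset of $\N$ is some $c_\alpha$,
so Lemma~\ref{l:words} yields $(\star)$.

Finally, suppose that $\kappa$ is supercompact and that $\dot\RR$ names a proper partial
order which preserves the ccc. Baumgartner's argument for PFA now applies. Take
$j:V\to V'$ as above, with $j(f)(\kappa)=\dot\RR$ and $\lambda$ large enough that
$\dot\RR$ has the same two properties in $V'$. The image of the iteration begins with
$\PP_\kappa$, and by (1) its next iterand is $\dot\RR$. Given a $\PP_\kappa$-generic $G$,
extend it to a $j(\PP_\kappa)$-generic $G^*$. Since $j$ fixes each member of
$\PP_\kappa$, it lifts to $j:V[G]\to V'[G^*]$. The latter model contains $j\res\RR$ and a
filter on $\RR$ generic over $V[G]$. If $\mathcal D\in V[G]$ is a family of $\aleph_1$
dense subsets of $\RR$, then the pointwise image of this filter generates a filter on
$j(\RR)$ meeting every member of $j(\mathcal D)$. By elementarity, $V[G]$ contains a
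filter on $\RR$ meeting every member of $\mathcal D$.
\end{proof}

Partial orders that are $\sigma$-closed preserve the ccc, and under MA$_{\aleph_1}$ so do
all ccc partial orders. Thus $(\star)$ is consistent with the forcing axiom for a ccc
partial order followed by a $\sigma$-closed one. On the other hand, Todor\v{c}evi\'c's
proof of OCA from PFA \cite{Tod} uses only a $\sigma$-closed partial order followed by a
ccc one, and this iteration has a dense subset of size $\cont$. Since OCA makes all
automorphisms trivial, the two factors cannot be interchanged. For the same reason, the
bound $\aleph_1$ on the size of the antichains in BPFA cannot be raised to $\aleph_2$ in
Theorem~\ref{t:bpfa}.

Two questions are left open. The first is whether $(\star)$ is consistent with Bounded
Martin's Maximum. For the second, note that on any family of fewer than $\cont$ sets, each
$\Phi_x$ is given by taking preimages under a finite-to-one function: send the right side
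of each block of a late enough refined matching to a point of its left side. Do MA and
$\neg$CH imply that every automorphism of $\pnf$ has this property?

\end{document}
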